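\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\EE{{\mathbb E}}
\def\Ecal{{\mathcal E}}
\def\Fcal{{\mathcal F}}
\def\Lcal{{\mathcal L}}
\def\Ycal{{\mathcal Y}}
\newcommand{\pp}{{p\in\mathbf{P}}}

\title{Replica Bounds by Deterministic Interpolation\\ for Diluted Spin Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lelarge and Oulamara proved that the replica formulas, with any number of steps of symmetry breaking, bound the free energy of diluted spin systems on random hypergraphs with prescribed degrees and edge sizes. Their proof uses a stopped random walk and Ruelle cascades. We give a short, self-contained proof of the full theorem which uses neither. After the number of auxiliary fields is averaged over a window, the interpolation is a deterministic telescoping sum. The sign of each increment follows, for all levels of symmetry breaking, from the binomial series of $1-(1-z)^\alpha$. No second moment of the degrees is needed.

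\textbf{keywords}: interpolation method, replica symmetry breaking, configuration model, free energy, hard-core model
\end{abstract}

\section{Introduction}

In a diluted spin system, the spins sit on the vertices of a sparse random hypergraph and interact along its edges. The replica method predicts the free energy of such a system through a hierarchy of variational formulas. When the degrees and the edge sizes are prescribed, Lelarge and Oulamara \cite{LO} showed that each of these formulas is an asymptotic upper bound. This paper gives a simpler proof of their theorem.

Bounds of this kind come from the interpolation method of Guerra and Toninelli \cite{GT,Guerra}. For Poisson degrees they are due to Franz and Leone \cite{FL} and to Panchenko and Talagrand \cite{PT}, who reached any number of steps of replica symmetry breaking by means of Ruelle cascades \cite{Ruelle}. Matching lower bounds for Poisson models appear in the recent preprints \cite{OpenAI,Panchenko}. The interpolation replaces the edges of size $p$ by one-spin factors called \emph{sites}. It rests on an inequality between the effect of one edge and $p$ times the effect of one site.

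Prescribed degrees create a difficulty. An edge has to be exchanged for $p$ sites, and the joint effect of $p$ sites need not be $p$ times the effect of one. Franz, Leone and Toninelli \cite{FLT} control the difference by self-averaging identities of Ghirlanda--Guerra type. Later proofs avoid it by following a random path, and must then show that the path is unlikely to exhaust a reserve of unmatched half-edges. The proof in \cite{LO} adapts the random walk of Salez \cite{Salez}, with a stopping time and the Azuma--Hoeffding inequality. For regular graphs, Sly, Sun and Zhang \cite[Appendix E]{SSZ} build on the random rewiring of Bayati, Gamarnik and Tetali \cite{BGT}, while \cite{COP,ACG} use conditioned Poisson numbers of edges and sites.

We keep the reserve of half-edges, but return to the deterministic path of \cite{FLT}. Our observation is that the difficulty disappears when the free energy is averaged over $L$ consecutive values of the number of sites. A moving average of a Lipschitz sequence has second differences of order $1/L$, so $p$ sites now do have $p$ times the effect of one, up to $O(1/L)$. The interpolation reduces to a statement about a function of two integers (Proposition~\ref{prop:window}), with no perturbation, stopping time or tail estimate. Averaging over the number of one-spin factors is familiar from the pinning lemma, see \cite{CKPZ}, where it serves to decorrelate spins. Here only the Lipschitz property is used.

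The inequality between an edge and a site is that of \cite{FL,PT}, and we prove it in full. We work directly with the iterated power means that appear in the statement. This was done at one level in \cite{FL}, and at all levels in \cite{OpenAI}, where the logarithm of the iterated mean is expanded through a differential calculus on finite trees and an analyticity argument. Lemma~\ref{lem:exp} is a form of the same expansion. We only need the signs of its coefficients, and a short induction gives them. The replica symmetric bound and the bounds with symmetry breaking are then proved at once.

As in \cite{LO}, we take the hard-core model on regular graphs as an illustration. There the proof yields an explicit error of order $N^{-1/2}$.

\section{Model}

The setting is that of \cite{LO}. Let $\mathbf{P}\subset\{2,3,\dots\}$ be a possibly infinite set of edge sizes, $\mathbf{V}=\{1,\dots,N\}$ and $\Sigma_N=\{-1,1\}^{\mathbf V}$. A $p$-edge $e$ is attached to a $p$-tuple $\partial e$ of vertices, with repetitions allowed. A graph $G$ whose set of $p$-edges is $\mathbf{E}_p$ has the Hamiltonian
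\begin{equation}\label{eq:H}
-H_G(\sigma)=\sum_\pp\sum_{e\in\mathbf{E}_p}\theta_{p,e}(\sigma_{\partial e})+\sum_{i\in\mathbf V}h_i(\sigma_i),
\qquad\sigma\in\Sigma_N,
\end{equation}
and the partition function $Z_G=\sum_\sigma e^{-H_G(\sigma)}$. The $\theta_{p,e}$ and $h_i$ are independent copies of random functions $\theta_p:\{-1,1\}^p\to\R$ and $h:\{-1,1\}\to\R$.

For every $\pp$ we are given i.i.d.\ copies $f_{p,1},\dots,f_{p,p}$ of a random function $f_p:\{-1,1\}\to\R$, and a random pair $(a_p,b_p)$ independent of them. The hypotheses are that, almost surely and for all $\epsilon\in\{-1,1\}^p$,
\begin{gather}
e^{\theta_p(\epsilon)}=a_p\Big(1+b_p\prod_{l=1}^pf_{p,l}(\epsilon_l)\Big),
\qquad \Big|b_p\prod_{l=1}^pf_{p,l}(\epsilon_l)\Big|<1,\label{cond1}\\
\EE[(-b_p)^n]\ge0\quad\text{for all }n\ge1,\label{cond2}\\
|\theta_p|\le\kappa\quad\text{and}\quad|h|\le\kappa,\label{cond3}\\
p\text{ is even}\quad\text{or}\quad f_p\ge0,\label{cond4}
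\end{gather}
where the constant $\kappa$ does not depend on $p$.

For each $N$, fix degrees $(d_i)_{i\in\mathbf V}$ and edge counts $(E_p)_\pp$ such that
\begin{equation}\label{cond5}
M:=\sum_{i\in\mathbf V}d_i=\sum_\pp pE_p .
\end{equation}
Let $v=(v_1,\dots,v_M)$ be uniform among the words in which each letter $i\in\mathbf V$ occurs $d_i$ times. The configuration model $G^N$ is obtained by cutting $v$ into $E_p$ blocks of length $p$ for each $\pp$, every block being an edge. Its free energy is
\[
F_N=\frac1N\,\EE\log Z_{G^N}.
\]
Write $\mu_N$ for the empirical law of the degrees and $\nu_N(p)=E_p/\sum_qE_q$. We assume that there are probability measures $\mu$ on $\N$ and $\nu$ on $\mathbf P$, both of finite mean, with
\begin{equation}\label{cond6}
\sum_kk\,|\mu_N(k)-\mu(k)|\to0,\qquad\sum_pp\,|\nu_N(p)-\nu(p)|\to0 .
\end{equation}
The second moment conditions imposed on the degrees in \cite{LO} will not be used. Finally, set $\rho(p)=p\nu(p)/\sum_qq\nu(q)$.

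\medskip\noindent
{\bf Example: the hard-core model on $d$-regular graphs.}\\
Take $\mathbf P=\{2\}$, $d_i=d$, a fugacity $\lambda>1$ and a penalty $A>0$. The soft hard-core model of \cite{LO} is given by
\[
a_2=1,\quad b_2=-\frac{1-e^{-A}}4,\quad f_2(\sigma)=1+\sigma,\quad h(\sigma)=\frac{1+\sigma}2\log\lambda .
\]
It satisfies the hypotheses with $\kappa=\max(A,\log\lambda)$. An independent set of size $n$ contributes $\lambda^n$ to the partition function, so the expected independence ratio of $G^N$ is at most $F_N/\log\lambda$.

\section{Main Results}

For a real vector $x=(x_l)$, let $\langle\cdot\rangle_x$ denote the average over independent spins $\epsilon_l$, where $\epsilon_l=\pm1$ with probability $e^{\pm x_l}/(2\cosh x_l)$. Put $\Ecal_p=e^{\theta_p}$ and
\[
U_p(\sigma)=\log\big\langle\Ecal_p(\epsilon_1,\dots,\epsilon_{p-1},\sigma)\big\rangle_x,\qquad\sigma=\pm1 .
\]
By \eqref{cond3}, both $U_p$ and $\log\langle\Ecal_p\rangle_x$ take values in $[-\kappa,\kappa]$.

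Below, the $x_l$ are independent copies of a random variable specified in each subsection. The $U_{p,i}$, $i\ge1$, are independent copies of $U_p$, each with its own $\theta_p$ and its own $x_l$'s. The variable $d$ has law $\mu$, the variables $p_1,p_2,\dots$ have law $\rho$, and these are independent of each other and of the rest. We abbreviate
\[
V=\sum_{\sigma=\pm1}\exp\Big(h(\sigma)+\sum_{i=1}^dU_{p_i,i}(\sigma)\Big).
\]
The next three statements are Theorems 1, 2 and 3 of \cite{LO}.

\subsection{The Replica Symmetric Bound}

\begin{theorem}\label{thm:rs}
Assume \eqref{cond1}--\eqref{cond6}, and let the $x_l$ have any law $\zeta$ on $\R$. Then
\[
F_N\le\EE\log V-\EE[d]\,\EE\Big[\frac{p_1-1}{p_1}\log\langle\Ecal_{p_1}\rangle_x\Big]+o_N(1).
\]
\end{theorem}

\subsection{The 1-RSB Bound}

Let $\Lcal_0=\R$, and let $\Lcal_{j+1}$ be the space of Borel probability measures on $\Lcal_j$ with the weak topology. Given $\zeta\in\Lcal_2$, produce each $x_l$ by drawing a measure $\zeta_l^{(1)}$ from $\zeta$, and then $x_l$ from $\zeta_l^{(1)}$. Let $\EE'$ integrate the second draws only.

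\begin{theorem}\label{thm:1rsb}
Assume \eqref{cond1}--\eqref{cond6}. For all $m\in(0,1)$ and $\zeta\in\Lcal_2$,
\[
F_N\le\frac1m\EE\log\EE'V^m-\frac{\EE[d]}m\,\EE\Big[\frac{p_1-1}{p_1}\log\EE'\langle\Ecal_{p_1}\rangle_x^m\Big]+o_N(1).
\]
\end{theorem}

\subsection{The $r$-RSB Bound}

Fix $r\ge0$, numbers $0<m_1<\dots<m_r<m_{r+1}=1$, and $\zeta\in\Lcal_{r+1}$. A \emph{field} is a Markov chain $(\zeta^{(r)},\dots,\zeta^{(1)},\zeta^{(0)})$ in which $\zeta^{(r)}$ is drawn from $\zeta$ and each later term is drawn from the term before it. We call $\zeta^{(r-j)}$ its \emph{level} $j$. Each $x_l$ is now the last term of its own field.

All random objects other than the fields are called the \emph{disorder}. The fields are independent of each other and of the disorder. Let $\Fcal_j$ be generated by the disorder and by the levels $0,\dots,j$ of all fields, and let $\EE_j=\EE[\,\cdot\,|\Fcal_j]$ be the integral over the later levels. For $W>0$, define
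\[
T_rW=W,\qquad T_{j-1}W=\big(\EE_{j-1}(T_jW)^{m_j}\big)^{1/m_j}\quad(1\le j\le r).
\]

\begin{theorem}\label{thm:main}
Assume \eqref{cond1}--\eqref{cond6}. For all $r$, $(m_j)$ and $\zeta$ as above,
\[
F_N\le\EE\log T_0V-\EE[d]\,\EE\Big[\frac{p_1-1}{p_1}\log T_0\langle\Ecal_{p_1}\rangle_x\Big]+o_N(1).
\]
If all degrees equal $d$ and all edges have size $p$, the error term may be taken to be $6\kappa p\lceil\sqrt{dN/p}\,\rceil/N$.
\end{theorem}

Theorems \ref{thm:rs} and \ref{thm:1rsb} are the cases $r=0$ and $r=1$.

\medskip\noindent
{\bf Example: the hard-core model on $d$-regular graphs.}\\
With $\pi_i=1/(1+e^{-2x_i})$, the theorem reads
\begin{multline*}
F_N\le\EE\log T_0\Big(1+\lambda\prod_{i=1}^d\big(1-(1-e^{-A})\pi_i\big)\Big)\\
-\frac d2\,\EE\log T_0\big(1-(1-e^{-A})\pi_1\pi_2\big)+\frac{12\kappa\lceil\sqrt{dN/2}\,\rceil}N .
\end{multline*}
The resulting bounds on the limiting independence ratio are evaluated numerically in \cite{LO,Harangi}.

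\section{Proof of Theorem \ref{thm:main}}

We compare $G^N$ with a graph that has sites only. Section~\ref{sec:ext} defines the intermediate graphs, and Section~\ref{sec:replica} compares one edge with one site. Section~\ref{sec:window} sums these comparisons, and Section~\ref{sec:limit} lets $N$ tend to infinity.

We use three elementary facts.
\begin{itemize}
\item[(a)] $T_0$ is monotone, and $T_0(cW)=c\,T_0W$ if $c>0$ is $\Fcal_0$-measurable.
\item[(b)] If, given the disorder, $W$ and $W'$ depend on disjoint sets of fields, then $T_0(WW')=T_0W\cdot T_0W'$.
\item[(c)] Samples of size $k$ taken from $n\ge k$ objects with and without replacement are at total variation distance at most $\binom k2/n$.
\end{itemize}
Facts (a) and (b) hold for every $T_j$, by downward induction on $j$. For (b), note that $T_jW$ and $T_jW'$ are independent given $\Fcal_{j-1}$. In (c), the bound dominates the probability of a repetition.

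\subsection{Graphs with Sites}\label{sec:ext}

A \emph{$p$-site} attached to a vertex $i$ adds to \eqref{eq:H} the term $U_p(\sigma_i)$, built from its own copy of $\theta_p$ and its own $p-1$ fields. To sample a graph with given numbers of edges and sites, allot $p$ positions of the word $v$ to each $p$-edge and one position to each site, using no position twice, and attach them to the letters found there. Unused positions are \emph{free}. Since $v$ is exchangeable, the law of the graph does not depend on the allotment.

Until the end of Proposition~\ref{prop:window}, fix $\pp$ and write $E=E_p$. For each $q\ne p$, fix a choice between $E_q$ $q$-edges and $qE_q$ $q$-sites. This leaves $pE$ positions. For integers $k,s\ge0$ with $pk+s\le pE$, let $G(k,s)$ be the graph which has in addition $k$ $p$-edges and $s$ $p$-sites, and put
\[
F(k,s)=\EE\log T_0Z_{G(k,s)},\qquad B_p=\EE\log T_0\langle\Ecal_p\rangle_x .
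\]
One more edge or site multiplies the partition function by a number in $[e^{-\kappa},e^\kappa]$. Hence (a) gives, wherever the terms are defined,
\begin{equation}\label{eq:lip}
|F(k+1,s)-F(k,s)|\le\kappa,\quad|F(k,s+1)-F(k,s)|\le\kappa,\quad|B_p|\le\kappa .
\end{equation}

\subsection{The Replica Inequality}\label{sec:replica}

\begin{proposition}[One edge against one site]\label{prop:step}
If the number $\chi=pE-pk-s$ of free positions is at least $p$, then
\[
F(k+1,s)-F(k,s)\le p\big(F(k,s+1)-F(k,s)\big)-(p-1)B_p+\frac{\kappa p^2}\chi .
\]
\end{proposition}

We drop the index $p$ from $a_p,b_p,f_p,f_{p,l}$. We may assume that $|b|\le1$ and $|f|\le1$ (compare \cite{OpenAI}). Indeed, if $b$ or $f$ vanishes almost surely, take both to be zero. Otherwise let $c$ be the essential supremum of $\max|f|$. Independence and \eqref{cond1} give $\|b\|_\infty c^p\le1$, and we replace $(b,f)$ by $(c^pb,f/c)$.

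Let $I=[-1,1]$ if $p$ is even and $I=[0,1]$ if $p$ is odd. By \eqref{cond4}, $f$ takes values in $I$. This interval is stable under products and averages, and $z\mapsto z^p$ is convex on it.

To treat edges and sites together, call a \emph{leg} a pair $y$ made of a function $f:\{-1,1\}\to I$ and either a vertex $i$ or a field. Its value at $\sigma\in\Sigma_N$ and its state at level $j$ are
\[
\begin{array}{lll}
y(\sigma)=f(\sigma_i),&y^j=(f,i)&\text{for a vertex leg},\\[2pt]
y(\sigma)=\langle f\rangle_{\zeta^{(0)}},\quad&y^j=(f,\zeta^{(r-j)})\quad&\text{for a field leg}.
\end{array}
\]
Thus $y^j$ lies in $\Ycal_j=I^2\times(\mathbf V\sqcup\Lcal_{r-j})$, and is obtained from $y^{j-1}$ by a fixed Markov kernel $P_j$.

Let $G$ be a graph with sites, and $Z=Z_G$. By the \emph{$j$-data} of $G$ we mean its disorder and the levels $0,\dots,j$ of its fields. For $|t|<1$ and legs $y_1,\dots,y_p$ whose fields are distinct and do not occur in $G$, set
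\begin{equation}\label{eq:Zprime}
Z'=\sum_{\sigma\in\Sigma_N}e^{-H_G(\sigma)}\big(1-t\,y_1(\sigma)\cdots y_p(\sigma)\big).
\end{equation}

\begin{lemma}\label{lem:exp}
There is a countable family of integers $n_\omega\ge1$, measurable functions $Q_\omega:\Ycal_0\to I$ and weights $w_\omega\ge0$, determined by the $0$-data of $G$, such that for all $|t|<1$ and all such legs, $\sum_\omega w_\omega|t|^{n_\omega}<\infty$ and
\[
\log\frac{T_0Z'}{T_0Z}=-\sum_\omega w_\omega\,t^{n_\omega}\,Q_\omega(y_1^0)\cdots Q_\omega(y_p^0).
\]
\end{lemma}

\begin{proof}
A \emph{$j$-monomial} is an expression $t^nQ(y_1^j)\cdots Q(y_p^j)$, where $n\ge1$ and $Q:\Ycal_j\to I$ is measurable and not random. A product of $j$-monomials is a $j$-monomial. We show by downward induction that
\[
K_j:=1-\big(T_jZ'/T_jZ\big)^{m_{j+1}}
\]
is a convex combination of a fixed countable family of $j$-monomials, with weights that depend only on the $j$-data of $G$. In particular $|K_j|\le|t|$.

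For $j=r$ this holds because $K_r=\sum_\sigma Z^{-1}e^{-H_G(\sigma)}\,t\,y_1(\sigma)\cdots y_p(\sigma)$, and $y(\sigma)\in I$ is a function of $y^r$.

Assume it for some $j\ge1$. Put $\alpha=m_j/m_{j+1}\in(0,1)$ and $W=(T_jZ/T_{j-1}Z)^{m_j}$. Then $W$ depends only on the $j$-data of $G$. The definition of $T_{j-1}$ gives $\EE_{j-1}W=1$ and
\[
K_{j-1}=\EE_{j-1}\Big[W\big(1-(1-K_j)^\alpha\big)\Big].
\]
In the binomial series
\[
1-(1-z)^\alpha=\sum_{n\ge1}\frac{\alpha(1-\alpha)\cdots(n-1-\alpha)}{n!}\,z^n,\qquad|z|<1,
\]
the coefficients are positive, and letting $z\uparrow1$ shows that they sum to one. So $1-(1-K_j)^\alpha$ is again a convex combination of $j$-monomials, with weights $\lambda_\omega$ that depend only on the $j$-data of $G$. Given $\Fcal_{j-1}$, these data and the states $y_1^j,\dots,y_p^j$ are independent. Hence
\[
\EE_{j-1}\Big[W\lambda_\omega\,t^n\prod_{l=1}^pQ(y_l^j)\Big]
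=\EE_{j-1}[W\lambda_\omega]\;t^n\prod_{l=1}^p(P_jQ)(y_l^{j-1}).
\]
The function $P_jQ$ takes values in $I$. The new weights $\EE_{j-1}[W\lambda_\omega]$ depend only on the $(j-1)$-data of $G$ and sum to one. This completes the induction.

Finally, $\log(T_0Z'/T_0Z)=-m_1^{-1}\sum_{n\ge1}K_0^n/n$. Each $K_0^n$ is a convex combination of $0$-monomials of degree at least $n$ in $t$. This gives the expansion, with $\sum_\omega w_\omega|t|^{n_\omega}\le-m_1^{-1}\log(1-|t|)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Condition on the $0$-data of $G=G(k,s)$. The $\chi$ letters at the free positions then form a known multiset, in uniformly random order. Let $i_1,\dots,i_p$ be independent uniform draws from it. A new site is attached to a vertex distributed as $i_p$. A new edge is attached to a sample without replacement. By (c), attaching it to $(i_1,\dots,i_p)$ instead changes the mean increment of $\log T_0Z$ by at most $2\kappa\binom p2/\chi\le\kappa p^2/\chi$.

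Take a new copy of $(a,b,f_1,\dots,f_p)$ and $p$ new fields. For $u\in\{0,1,p\}$, form $y_l$ by pairing $f_l$ with the $l$-th field if $l\le p-u$, and with the vertex $i_l$ otherwise. For $\tau\in[0,1]$, define $Z'$ by \eqref{eq:Zprime} with $t=-\tau b$, and put
\[
\Delta_u(\tau)=\log\frac{T_0Z'}{T_0Z},\qquad
\Delta(\tau)=\Delta_p(\tau)-p\,\Delta_1(\tau)+(p-1)\,\Delta_0(\tau).
\]
By \eqref{cond1} and (a), $\log a+\Delta_p(1)$ and $\log a+\Delta_1(1)$ are the increments of $\log T_0Z$ caused by the new edge and by the new site. By (b), $\log a+\Delta_0(1)=\log T_0\langle\Ecal_p\rangle_x$. The terms $\log a$ cancel in the combination that defines $\Delta$, so it suffices to prove $\EE\Delta(1)\le0$.

Let $\tau<1$. The legs are independent of each other and of $b$, so Lemma~\ref{lem:exp} gives
\[
\EE\Delta(\tau)=-\sum_\omega w_\omega\tau^{n_\omega}\,\EE[(-b)^{n_\omega}]\,
\big(A_\omega^p-pA_\omega C_\omega^{p-1}+(p-1)C_\omega^p\big),
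\]
where $A_\omega=\EE Q_\omega(f,i_1)$ and $C_\omega=\EE Q_\omega(f,\zeta^{(r)})$ belong to $I$. The last bracket is nonnegative because $z^p$ is convex on $I$. With \eqref{cond2}, we get $\EE\Delta(\tau)\le0$.

It remains to let $\tau\uparrow1$. The factor inserted in \eqref{eq:Zprime} is an average, with weights not depending on $\tau$, of the $2^p$ positive numbers
\[
g_\tau(\epsilon)=1+\tau b\prod_lf_l(\epsilon_l)=1-\tau+\tau e^{\theta_p(\epsilon)}/a .
\]
Since $g_\tau/g_1\to1$, (a) gives $\Delta_u(\tau)\to\Delta_u(1)$. It also places the three $\Delta_u(\tau)$ in $[\log\min g_\tau,\log\max g_\tau]$, an interval of length at most $2\kappa$. Thus $|\Delta(\tau)|\le2p\kappa$, and dominated convergence applies.
\end{proof}

\subsection{Graph Interpolation by Moving Averages}\label{sec:window}

The next proof uses nothing about $F$ except \eqref{eq:lip} and Proposition~\ref{prop:step}.

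\begin{proposition}[All edges of one size]\label{prop:window}
We have
\[
F(E,0)\le F(0,pE)-(p-1)EB_p+6\kappa p\lceil\sqrt E\,\rceil .
\]
\end{proposition}

\begin{proof}
Let $\ell=\lceil\sqrt E\,\rceil$, $L=p\ell$ and $E'=E-2\ell$. If $E'\le0$, then \eqref{eq:lip} already gives $F(E,0)-F(0,pE)+(p-1)EB_p\le2\kappa pE\le4\kappa L$. So assume $E'>0$, and for $pk+s\le pE'$ define
\[
\bar F(k,s)=\frac1L\sum_{u=0}^{L-1}F(k,s+u).
\]

Fix $0\le k<E'$ and $s=p(E'-k-1)$. Each graph in the average $\bar F(k,s)$ has at least $L\ge p$ free positions. Averaging Proposition~\ref{prop:step} gives
\[
\bar F(k+1,s)-\bar F(k,s)\le pD_0-(p-1)B_p+\frac{\kappa p^2}L,
\]
where, for $0\le j<p$,
\[
D_j=\bar F(k,s+j+1)-\bar F(k,s+j)=\frac{F(k,s+j+L)-F(k,s+j)}L .
\]
The last expression and \eqref{eq:lip} show that $|D_j-D_0|\le2\kappa j/L$. Therefore
\[
pD_0\le\sum_{j=0}^{p-1}D_j+\frac{\kappa p^2}L=\bar F(k,s+p)-\bar F(k,s)+\frac{\kappa p^2}L .
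\]
So one edge can be exchanged for exactly $p$ sites:
\[
\bar F(k+1,s)\le\bar F(k,s+p)-(p-1)B_p+\frac{2\kappa p^2}L .
\]
Sum over $0\le k<E'$. The sum telescopes, and $p^2E'\le L^2$, so
\[
\bar F(E',0)\le\bar F(0,pE')-(p-1)E'B_p+2\kappa L .
\]
At the two ends, \eqref{eq:lip} gives for $0\le u<L$
\[
F(E,0)\le F(E',u)+\kappa(2\ell+u),\qquad F(0,pE'+u)\le F(0,pE)+\kappa(2L-u).
\]
Replacing $(p-1)E'B_p$ by $(p-1)EB_p$ costs at most $2\kappa\ell(p-1)$. These three errors add up to $4\kappa L$, for a total of $6\kappa L$.
\end{proof}

The graph $G^N$ has no fields, so $NF_N=\EE\log T_0Z_{G^N}$. Apply Proposition~\ref{prop:window} in turn to the finitely many $p$ with $E_p>0$. If $\widetilde G$ is the graph with no edges and with $pE_p$ $p$-sites for every $p$, we obtain
\begin{equation}\label{eq:finite}
F_N\le\frac1N\EE\log T_0Z_{\widetilde G}-\frac1N\sum_\pp(p-1)E_pB_p+\frac{6\kappa}N\sum_\pp p\big\lceil\sqrt{E_p}\,\big\rceil .
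\end{equation}

\subsection{Passing to the Limit}\label{sec:limit}

Put $\rho_N(p)=pE_p/M$. By \eqref{cond6}, $M/N\to\EE[d]$ and $\rho_N\to\rho$ in total variation. Since $\mu_N$ and $\mu$ have mass one, we also have $\sum_k(k+1)|\mu_N(k)-\mu(k)|\to0$. We take the terms of \eqref{eq:finite} in order.

\medskip\noindent\textbf{First Term.}
The partition function of $\widetilde G$ is a product over the vertices, and distinct vertices carry distinct fields. The types of the sites at a vertex of degree $k$ are a sample without replacement from $M$ objects with empirical law $\rho_N$. Let $\phi_N(k)$ be the mean of $\log T_0V$ when $d=k$ and $(p_1,\dots,p_k)$ is such a sample, and let $\phi_N(k)=0$ for $k>M$. By (b), the first term equals $\sum_k\mu_N(k)\phi_N(k)$.

Let $\phi(k)=\EE[\log T_0V\mid d=k]$. Given $d=k$, (a) shows that $|\log T_0V|\le C(k+1)$ with $C=\kappa+\log2$. If $\mu(k)>0$, then either $k=0$ or $M\to\infty$. In both cases the law of the sample tends to $\rho^{\otimes k}$ in total variation, by (c), so $\phi_N(k)\to\phi(k)$. The distance from the first term to $\EE\log T_0V=\sum_k\mu(k)\phi(k)$ is at most
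\[
C\sum_k(k+1)|\mu_N(k)-\mu(k)|+\sum_k\mu(k)|\phi_N(k)-\phi(k)| .
\]
Both sums tend to zero, the second by dominated convergence.

\medskip\noindent\textbf{Second Term.}
Since $|B_p|\le\kappa$,
\[
\frac1N\sum_p(p-1)E_pB_p=\frac MN\sum_p\rho_N(p)\frac{p-1}pB_p
\longrightarrow\EE[d]\,\EE\Big[\frac{p_1-1}{p_1}B_{p_1}\Big].
\]

\medskip\noindent\textbf{Third Term.}
We have $\lceil\sqrt n\,\rceil\le n$ for all integers $n\ge0$. So for every $q$,
\[
\frac1N\sum_pp\big\lceil\sqrt{E_p}\,\big\rceil\le\frac{q^2\lceil\sqrt M\,\rceil}N+\frac MN\sum_{p>q}\rho_N(p)
\longrightarrow\EE[d]\sum_{p>q}\rho(p).
\]
Letting $q\to\infty$ shows that the third term tends to zero.

\medskip
If all degrees equal $d$ and all edges have size $p$, the first two terms are equal to their limits and $E_p=dN/p$, which gives the stated error. Theorem~\ref{thm:main} is proved. \qed

\end{document}
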